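\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\hgt{\operatorname{ht}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\begin{document}
\title{A uniformly quasiregular map of transcendental type whose Julia set is the whole space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $d\geq3$ we construct a quasiregular self-map of $\R^d$ with an essential singularity at $\infty$ whose iterates have uniformly bounded dilatation and whose Julia set is $\R^d$. Thus a uniformly quasiregular self-map of $\R^d$ with empty Fatou set need not be of Latt\`es type. The repelling periodic points of our map are dense and a generic point has a dense orbit. Nevertheless, all points outside a set of arbitrarily small Hausdorff dimension tend to $\infty$ under iteration.
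\end{abstract}

\section{Introduction and statement of results}\label{intro}

A point belongs to the Fatou set of an entire function $f$ if the iterates $f^n$ are normal in some neighborhood of it. Otherwise it belongs to the Julia set $J(f)$. The points whose orbits tend to $\infty$ form the escaping set $I(f)$. A polynomial always has a non-empty Fatou set, but Baker~\cite{Ba} found a transcendental entire function with $J(f)=\C$. The best known example of this kind was conjectured by Fatou and established by Misiurewicz~\cite{Mis}.

\begin{thma}
The Julia set of $e^z$ is $\C$.
\end{thma}

In dimension $d\geq3$ the role of entire functions is taken by quasiregular maps $f:\R^d\to\R^d$; the definitions are recalled in Section~\ref{quasi}. Such a map is of \emph{transcendental type} if it has no limit at~$\infty$. Bergweiler and Eremenko~\cite{BE} introduced a quasiregular analog of the sine function. They used it to write $\R^d$ as a union of curves which can meet only in their endpoints and whose union, after removal of the endpoints, has Hausdorff dimension~$1$. Fletcher and Nicks~\cite{FN2} proved that the same map has the properties in the following theorem.

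\begin{thmb}
For $d\geq2$ there is a quasiregular map $f:\R^d\to\R^d$ of transcendental type whose periodic points are dense and for which the forward orbit of every non-empty open set is $\R^d$.
\end{thmb}

This theorem gives no uniform bound for the dilatation of the iterates. Maps for which such a bound exists are called \emph{uniformly quasiregular}. They preserve a measurable conformal structure~\cite{IM}, Montel's theorem applies to their iterates, and their Fatou and Julia sets are defined exactly as in the plane. Mayer~\cite{May} constructed uniformly quasiregular analogs of the power maps and of the rational functions of Latt\`es. The latter solve an equation $f\circ\Psi=\Psi\circ A$, where $A$ is an expanding similarity and $\Psi$ is automorphic with respect to a group of Euclidean isometries.

\begin{thmc}
For $d\geq3$ there are uniformly quasiregular self-maps of the sphere $\overline{\R^d}$, of Latt\`es type, whose Julia set is $\overline{\R^d}$.
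\end{thmc}

Liouville's theorem on conformal maps makes it hard to find other examples with a large Julia set. A point $x$ is called \emph{conical} if, for suitable $n_j$ and $r_j\to0$, the maps $y\mapsto f^{n_j}(x+r_jy)$ converge in the unit ball to a non-constant map. Martin and Mayer~\cite{MM} obtained the following rigidity theorem, which is false for $d=2$.

\begin{thmd}
Let $d\geq3$. A non-injective uniformly quasiregular self-map of $\overline{\R^d}$ whose conical points form a set of positive measure is of Latt\`es type.
\end{thmd}

They conjectured that it suffices to assume that the Julia set has positive measure. The other standard source of examples is the conformal trap method~\cite{IM,Ma}, in which the region where the map is not conformal is sent into the Fatou set. The recent examples of Nicks~\cite{N}, Martin and Peltonen~\cite{MP} and Fletcher and Martin~\cite{FM} also have non-empty Fatou sets. All these maps have finite degree. The question of uniformly quasiregular maps of transcendental type in dimension $d\geq 3$ was raised in~\cite{FN1}; see also~\cite{BN}.

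We show that Theorem~A has a uniformly quasiregular analog in every dimension. In particular, an empty Fatou set does not force a uniformly quasiregular self-map of $\R^d$ to be of Latt\`es type. We write $\dim$ for Hausdorff dimension.

\begin{theorem}\label{main}
For every $d\geq3$ there is a constant $K$ such that for every $\varepsilon>0$ there exists a map $f:\R^d\to\R^d$ of transcendental type, all of whose iterates are $K$-quasiregular, with the following properties:
\begin{itemize}
\item if $U\neq\emptyset$ is open and $X$ is bounded, then $f^n(U)\supset X$ for all large $n$, so that $J(f)=\R^d$;
\item the repelling periodic points of $f$ are dense in $\R^d$;
\item $\dim(\R^d\setminus I(f))\leq\varepsilon$.
\end{itemize}
\end{theorem}

The periodic points that we find are repelling in the strongest sense: near each of them an iterate of $f$ is an expanding similarity. By the first property and Baire's theorem, the points with a dense orbit form a residual set. By the third, this set has dimension at most~$\varepsilon$.

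We start from a map which agrees with power maps of increasing degree in large rings, separated by thin \emph{shells}. For $d=3$ such maps were constructed by Burkart, Fletcher and Nicks~\cite{BFN}, and our shells are modeled on theirs; see also Drasin and Sastry~\cite{DS}. The map in~\cite{BFN} has wandering domains, and no bound for the dilatation of its iterates is given. We destroy the wandering domains by attaching thin \emph{fingers} to the shells. In a finger the map is conformal, in suitable coordinates, outside a nowhere dense set. This set takes the place of a trap, in that later fingers can be placed so that its orbit misses them. Finally we change coordinates so that each return of an orbit to the inner part of space is given by a similarity.

We now describe the map. Let $S$ be the double of the cube $[-1,1]^{d-1}$. It is the quotient of $\R^{d-1}$ by the group of even compositions of reflections in the hyperplanes $\{x_i=k\}$, $k$ odd. We identify one of its two faces, $S^+$, with $[-1,1]^{d-1}$ and call the other $S^-$. Let $M=S\times\R$. For $p=(x,t)\in M$ we call $\hgt p=t$ the \emph{height} of $p$ and put $p+\tau=(x,t+\tau)$. Balls, derivatives and similarities in $S$ and $M$ refer to the flat metric and to oriented flat coordinates.

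For $y=(y',y_d)\in\R^d$ let $|y|_*=\|y'\|_\infty+|y_d|$, and put
$$D(v)=\{y\in\R^d:|y|_*\leq e^v\}.$$
We use the version of Zorich's map~\cite{Zo} given by
$$Z(x,t)=e^t(x,1-\|x\|_\infty),\qquad x\in S^+,$$
and by reflection for $x\in S^-$. Then $|Z(p)|_*=e^{\hgt p}$. With $Z(-\infty)=0$ we obtain a homeomorphism from $\widehat M=M\cup\{-\infty\}$ onto $\R^d$.

If $N$ is odd, multiplication by $N$ induces a map $L_N:S\to S$. It divides $S$ into \emph{$N$-cells}, cubes of side $2/N$ which are mapped onto $S^+$ or $S^-$ by similarities. The \emph{mirrors} are the subsets of $M$ given by $x_i\in2\Z+1$ or by $x_i\pm x_j\in2\Z$ with $i\neq j$. Their union is mapped into itself by $(x,t)\mapsto(L_Nx,t)$, and $Z$ is smooth off this union.

We call a map \emph{regular} if it is locally Lipschitz, if its derivative lies almost everywhere in a compact set of matrices with positive determinant, and if it is $C^1$ on a dense open set. In Section~\ref{explicit} we construct disjoint compact sets $P_1,\dots,P_q$ in the interior of $S^-\times[0,3]$, with $q\geq1$, and regular maps of bounded multiplicity
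$$w:S\to S,\qquad W:M\setminus\bigcup_i\operatorname{int}P_i\to M,\qquad Q:S\times[3,4]\to S\times[3,4].$$
They depend only on $d$ and have the following properties.
\begin{itemize}
\item[(W1)] $W$ is the identity on $S^+\times\R$ and for $t\leq0$, and $W(x,t)=(w(x),t)$ for $t\geq3$. Moreover, $Q(x,3)=(w(x),3)$ and $Q(x,4)=(L_3x,4)$.
\item[(W2)] $w$ and $W$ are local isometries outside closed nowhere dense sets $\Sigma_w$ and $\Sigma_W$, where $\Sigma_W\cap\{t>3\}=\Sigma_w\times(3,\infty)$.
\item[(W3)] For some $v_0$ and each $i$, the map $Z\circ W$ agrees on $\partial P_i$ with an orientation-preserving isometry from $P_i$ onto $D(v_0)$.
\item[(W4)] There are disjoint balls $B(p_i,r)\subset S^-\times(0,3)$, not meeting the mirrors, such that $r\leq r_0$ and $P_i\subset B(p_i,cr)$. Here $r_0$ and $c$ are the constants of Lemma~\ref{zorich} below.
\end{itemize}
For $\tau\geq0$ we put
$$W_\tau(p)=\begin{cases}W(p+\tau)-\tau&\text{if }\hgt p\leq3,\\ Q(p)&\text{if }3\leq\hgt p\leq4.\end{cases}$$
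On $S^+\times(-\infty,4]$ this map does not depend on $\tau$.

Let $T$ be large and let $0=s_0<s_1<\dots$ be a sequence tending to $\infty$ such that $s_j':=s_j+4\cdot3^{-j}<s_{j+1}$. Put $N(t)=1$ for $0\leq t\leq s_0'$ and $N(t)=3^j$ for $s_{j-1}'<t\leq s_j'$, and let
$$u(t)=T+\int_0^tN(s)\,ds.$$
The sets $S\times[s_j,s_j']$ are the \emph{shells}. For $t\geq0$ we define
\begin{equation}\label{power}
g(x,t)=\left(L_{N(t)}x,u(t)\right)
\end{equation}
outside the shells. In the $j$-th shell we put $N=3^j$ and
\begin{equation}\label{shell}
g(x,t)=W_0\left(L_Nx,N(t-s_j)\right)+u(s_j).
\end{equation}

To some of the shells we attach a \emph{finger} $\Delta\times[s^*,s_j]$. Here $\Delta$ is an $N$-cell with $L_N(\Delta)=S^-$, and $s_{j-1}'<s^*<s_j-3/N$. On $\Delta\times[s^*,s_j']$ we then redefine $g$ by~\eqref{shell}, with $W_0$ replaced by $W_\tau$ for $\tau=N(s_j-s^*)$. In the finger this means that
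\begin{equation}\label{finger}
g(x,t)=W\left(L_Nx,N(t-s^*)\right)+u(s^*).
\end{equation}
The part of the finger where $t\leq s^*+3/N$ is its \emph{tip}, and the rest is its \emph{shaft}. By (W1), the map $g$ is continuous.

The shells and tips contain copies of the sets $P_i$, which we call \emph{pits}. The map $g$ is not defined in their interiors. By (W3), for each pit $P$ there are a number $v_P$ and a similarity $\sigma_P$ from $P$ onto $D(v_P)$ such that
\begin{equation}\label{match}
Z\circ g=\sigma_P\quad\text{on }\partial P.
\end{equation}
There is a constant $b$ depending only on $d$ such that
\begin{equation}\label{b}
|\hgt g(p)-u(\hgt p)|\leq b
\end{equation}
wherever $g$ is defined, and $|v_P-u(\hgt p)|\leq b$ for $p\in P$. We always assume that $T\geq2b+20$.

The set $Z^{-1}(D(0))$ is called the \emph{cap}. An \emph{island} is either the cap or a component of $g^{-n}(P)$, where $P$ is a pit and $n\geq0$. In the second case we say that the island \emph{belongs to} $P$. For an invertible matrix $A$ let $H(A)=\|A\|\,\|A^{-1}\|$.

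\begin{proposition}\label{prop1}
The shells, the fingers and a homeomorphism $h:\widehat M\to\R^d$ can be chosen such that the following statements hold.
\begin{itemize}
\item[(a)] $u(s_j)\geq(j+1)T$ for all $j$.
\item[(b)] $H(Dg^n)\leq K_1$ almost everywhere in the domain of $g^n$, for all $n$. Here $K_1$ depends only on $d$.
\item[(c)] $h\circ Z^{-1}$ is quasiconformal, with a bound for the dilatation depending only on $d$. We have $h=Z$ on the cap, at height $T$ and at all heights $v_P$. Moreover, $\bigl|\log|h(p)|_*-\hgt p\bigr|\leq1$ for $p\in M$.
\item[(d)] The islands are compact and pairwise disjoint. If $V$ is a component of $g^{-n}(P)$, then $\varphi_V:=\sigma_P\circ g^n\circ h^{-1}$ is a similarity from $h(V)$ onto $D(v_P)$, and $\diam h(V)\leq\frac12\dist(0,h(V))$.
\item[(e)] A domain in $\widehat M$ which is not contained in an island contains islands belonging to pits of arbitrarily large height.
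\end{itemize}
\end{proposition}

With these choices we define
\begin{equation}\label{f}
f(y)=\begin{cases}e^Ty&\text{if }y\in D(0),\\
\sigma_P(h^{-1}(y))&\text{if }y\in h(P)\text{ for a pit }P,\\
h(g(h^{-1}(y)))&\text{otherwise.}\end{cases}
\end{equation}

\begin{proposition}\label{prop2}
The iterates of $f$ are $K$-quasiregular, with $K$ depending only on $d$, and $f$ is of transcendental type.
\end{proposition}

\begin{proposition}\label{prop3}
Every ball $U\subset\R^d$ contains a repelling periodic point of~$f$. If $X$ is bounded, then $f^n(U)\supset X$ for all large $n$.
\end{proposition}

\begin{proposition}\label{prop4}
If $T$ is large enough in terms of $d$ and $\varepsilon$, then $\dim(\R^d\setminus I(f))\leq\varepsilon$.
\end{proposition}

Together these four propositions give Theorem~\ref{main}.

\section{Preliminaries}

Since $u(t)\geq3t+T-8$, we deduce from~\eqref{b} that
\begin{equation}\label{up}
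\hgt g(p)\geq3\hgt p+1.
\end{equation}
In particular, a point has only finitely many iterated preimages under $g$.

A regular map is quasiregular. It is therefore open and discrete, and the image of its branch set has measure zero. By openness, preimages of nowhere dense sets are nowhere dense, and so compositions of regular maps are regular. The image of a compact nowhere dense set is also nowhere dense. Indeed, off the branch set the map is a local homeomorphism, so this image is compact and of first category.

The next lemma is the familiar device of changing a derivative slowly on a logarithmic scale.

\begin{lemma}\label{change}
Let $\mathcal A$ be a connected open set of $m\times m$ matrices with positive determinant. Let $\phi$ and $\chi$ be $C^1$ maps into $\R^m$, defined near $p\in\R^m$, with $\phi(p)=\chi(p)$ and $D\phi(p),D\chi(p)\in\mathcal A$. Then for all small $r>0$ there is a $C^1$ diffeomorphism from $B(p,r)$ onto $\phi(B(p,r))$, with derivative in $\mathcal A$, which equals $\phi$ outside $B(p,r/2)$ and equals $\chi$ near $p$.
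\end{lemma}

\begin{proof}
We may assume that $p=\phi(p)=0$. Choose a smooth path $A:\R\to\mathcal A$ with $A(s)=D\chi(0)$ for $s\leq0$ and $A(s)=D\phi(0)$ for $s\geq1$. For $\eta>0$ consider the map
$$x\mapsto A\left(1+\eta\log\frac{4\|x\|}{r}\right)x.$$
Its derivative is within $O(\eta)$ of the path $A$. We fix $\eta$ so small that this derivative stays in a compact subset of $\mathcal A$. The map equals $D\phi(0)x$ for $\|x\|\geq r/4$, and it equals $D\chi(0)x$ for $\|x\|\leq r':=re^{-1/\eta}/4$.

Using cut-off functions with gradient $O(1/\|x\|)$, we pass from $D\phi(0)x$ to $\phi(x)$ in the ring $r/4\leq\|x\|\leq r/2$, and from $D\chi(0)x$ to $\chi(x)$ in the ring $r'/2\leq\|x\|\leq r'$. This changes the derivative by an amount which tends to $0$ with $r$. For small $r$ we obtain a map with derivative in $\mathcal A$ which equals $\phi$ outside $B(0,r/2)$ and equals $\chi$ in $B(0,r'/2)$. It has positive Jacobian and the same boundary values as the diffeomorphism $\phi$. By degree theory it is a diffeomorphism onto $\phi(B(0,r))$.
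\end{proof}

We shall use two kinds of sets $\mathcal A$. For $\Lambda>1$ they consist of the matrices with positive determinant which satisfy $H(A)<\Lambda$, or $\max\{\|A\|,\|A^{-1}\|\}<\Lambda$, respectively. Both are connected, by the singular value decomposition.

\begin{lemma}\label{zorich}
There are positive constants $r_0\leq\frac14$, $c<\frac12$ and $K_0$, depending only on $d$, with the following property. Let $B=B(p,r)\subset M$ be a ball which does not meet the mirrors, with $r\leq r_0$. Then $\diam Z(B)\leq\frac12\dist(0,Z(B))$. Moreover, there is a $C^1$ diffeomorphism $\widetilde Z:B\to Z(B)$ with $H(D\widetilde Z)<K_0$ which equals $Z$ outside $B(p,r/2)$ and is a similarity on $B(p,cr)$.
\end{lemma}

\begin{proof}
Since $Z(p+\tau)=e^\tau Z(p)$, we may assume that $\hgt p=0$. The first claim then holds because $Z$ is locally Lipschitz. In $B$ we have $Z(x,t)=e^ta(x)$, where $a$ is one of finitely many affine maps. So the second derivatives of $Z$ are uniformly bounded in $B$, and $DZ(p)$ lies in a fixed compact set of matrices with positive determinant. Choose $K_0$ larger than the maximum of $H$ on this set.

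We apply the proof of Lemma~\ref{change} with $\phi=Z$ and with a translation~$\chi$. The paths $A$ can be chosen in a fixed compact subset of $\{H<K_0\}$, with uniformly bounded derivatives. Hence $\eta$ and the bound for $r$ can be chosen independently of $p$.
\end{proof}

\begin{lemma}\label{cheese}
Let $\phi$ be an orientation-preserving $C^1$ diffeomorphism of a neighborhood of a closed ball $\overline B\subset\R^m$ into $\R^m$. Suppose that $\|D\phi\|<\Lambda$ and $\|(D\phi)^{-1}\|<\Lambda$. Then there is a homeomorphism from $\overline B$ onto $\phi(\overline B)$ which equals $\phi$ on $\partial B$, is locally $\Lambda$-bi-Lipschitz in $B$, and is a translation near each point of a dense open subset of $B$.
\end{lemma}

\begin{proof}
Let $U_1,U_2,\dots$ be balls forming a base for the topology of $B$. We modify the map and select closed balls inductively. If $U_j$ meets a ball selected earlier, we do nothing. Otherwise we apply Lemma~\ref{change} inside $U_j$, with a translation $\chi$ and the second kind of set $\mathcal A$. We then select a closed ball in $U_j$ on which the new map is a translation. Later steps do not change the map on this ball.

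All maps obtained are $\Lambda$-Lipschitz and equal $\phi$ on $\partial B$. Their inverses are locally $\Lambda$-Lipschitz in $\phi(B)$. Along a subsequence the maps converge uniformly and their inverses converge locally uniformly. The limit is the required homeomorphism, since the selected balls have a dense union.
\end{proof}

\section{Proof of the Propositions}

\begin{proof}[Proof of Proposition~\ref{prop1}]
Let $\Sigma$ be the set of points in the fingers which correspond to $\Sigma_W$ in~\eqref{finger}. It is closed and nowhere dense. Near almost every point outside $\Sigma$ and the shells, $g$ is a similarity. We shall arrange that the orbits of $g$ satisfy three conditions.
\begin{itemize}
\item[(O1)] A visit to a shell is never preceded by a visit to a shell or a finger.
\item[(O2)] A visit to a tip is never preceded by a visit to $\Sigma$.
\item[(O3)] Between a visit to a point of $\Sigma$ in a shaft and a later visit to a shaft, there is a visit to a shell or a tip.
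\end{itemize}
These conditions imply (b). By (O1) an orbit contains at most one point of the shells. By (O2) it contains at most one point of $\Sigma$ in the tips. After a point of $\Sigma$ in a shaft it meets no shell and no tip, and thus no shaft, by (O3). So for almost every $p$ at most three of the factors of $Dg^n(p)$ in the chain rule are not similarities. Hence (b) holds with $K_1$ equal to the cube of a bound for $H(DW)$ and $H(DQ)$. We fix $K_2>\max\{K_0,K_1\}$.

\medskip\noindent
\emph{The induction hypothesis.}
We construct maps $g_k$ which are defined like $g$, but with only finitely many shells and fingers, the function $N(t)$ being constant above the last shell. Each $g_k$ has finitely many islands. Let $u_k$ be the corresponding function $u$, and let $J_k$ be the set of heights of points in the shells and fingers of $g_k$. Put
$$E_k=J_k\cup\{t:\dist(t,u_k(J_k))\leq b\}.$$
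This compact set contains $0$, $T$, the numbers $v_P$ and the heights of all points in the images of the shells and fingers.

We call a non-degenerate compact interval $I\subset(\max E_k,\infty)$ \emph{free} if
$$u_k^{-n}(I)\cap E_k=\emptyset\quad\text{for all }n\geq0.$$
The non-empty sets $S\times u_k^{-n}(I)$ are then called the \emph{layers} of $I$. The full preimage of a layer under $g_k$ is either empty or the next layer. In the latter case $g_k$ is given there by~\eqref{power} with constant $N(t)$, and it maps this next layer onto the given one. Subintervals of a free interval, and its images under $u_k$, are free.

Along with $g_k$ we construct a homeomorphism $h_k:\widehat M\to\R^d$ and a free interval $I_k$ such that:
\begin{itemize}
\item (O1)--(O3) and (a)--(d) hold for $g_k$ and $h_k$;
\item $h_k$ is locally Lipschitz in $M$, and off the mirrors it is $C^1$ with positive Jacobian and $H(Dh_k)<K_2$;
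\item $h_k=Z$ on the layers of $I_k$ and at all heights above $\max E_k$.
\end{itemize}
The map $h_k$ will arise from its predecessor, which is $Z$ if $k=0$, by changes inside finitely many disjoint balls of diameter at most $2^{-k-1}$. The image of each ball stays the same. Thus $Z^{-1}\circ h_k$ moves points by at most $1$, which gives the last assertion of~(c).

The map $g_0$ has the single shell $S\times[0,4]$ and no finger. Its pits have no preimages. We obtain $h_0$ by applying Lemma~\ref{zorich} to the balls in (W4). Since $E_0=[0,4]\cup[T-b,T+4+b]$, we may take $I_0=u_0([b+5,b+6])$.

Let $B_0,B_1,\dots$ be a sequence of domains forming a base for the topology of $\widehat M$, in which each term occurs infinitely often. Suppose that $g_k$, $h_k$ and $I_k$ have been constructed. We write $u=u_k$ and $I=I_k$, and denote by $j$ the index of the next shell.

\medskip\noindent
\emph{The position of the new tip.}
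If $B_k$ is not contained in an island of $g_k$, then, being connected, it is not covered by these finitely many disjoint compact sets. In this case let $B'\subset B_k$ be a non-empty, relatively compact open set disjoint from the islands. Otherwise let $B'$ be any non-empty, relatively compact open set disjoint from the islands. All iterates of $g_k$ are defined and open on~$B'$.

Replacing $I$ by an iterated image, we may assume that $a=\min I$ exceeds all heights in $B'$. On an orbit starting in $B'$, the first point of height at least $a$ has height less than $u(a)$. This is because the shells and fingers are mapped to heights in $E_k$, while elsewhere heights are transformed by $u$. Hence some image $g_k^n(B')$ contains a non-empty open set $O$ whose closure lies in $S\times(a,u(a))$.

We shorten $I$, keeping its left endpoint, so that it lies below $O$. Then we replace $I$ and $O$ by their images under high iterates of $u$ and $g_k$ of the same order, and shorten $I$ again. Since $u$ has slope at least $3$ on $[a,\infty)$, we can achieve in this way that
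$$I=[a,a+3T],\qquad a\geq(j+1)T,\qquad O\subset S\times(a+3T,u(a)).$$
We still have $h_k=Z$ on the layers of $I$ and of $u(I)$.

We now choose $z=(x^*,s^*)\in O$ subject to two conditions.
\begin{itemize}
\item[(i)] Neither $z$ nor any of its iterated preimages under $g_k$ lies in $\Sigma$, on a mirror, at one of the heights $0$, $T$ or $v_P$, or on the boundary of a pit. Moreover, $g_k$ is $C^1$ near each of these points.
\item[(ii)] Let $Y\subset S$ be the union of the sets $\Delta\cap L_N^{-1}(\Sigma_w)$ over the fingers of~$g_k$. Then $x^*$ is not in the image of $Y$ under any composition of at most $u(a)$ maps of the form $L_{3^i}$ or $w\circ L_{3^i}$ with $0\leq i\leq j$.
\end{itemize}
By~\eqref{up}, each condition excludes only finitely many images of compact nowhere dense sets under regular maps. The excluded set is therefore closed and nowhere dense. So $z$ exists, and both conditions hold for all points near~$z$ as well.

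\medskip\noindent
\emph{The map $g_{k+1}$.}
Let $\ell$ be a large integer, to be fixed later. We add $\ell$ shells, at heights determined by
$$s_j=a+T\quad\text{and}\quad u_{k+1}(s_{i+1})=u_{k+1}(s_i)+T\quad\text{for }j\leq i<j+\ell-1.$$
Since $\sum_{i\geq1}3^{-i}T=T/2$, they all lie below height $a+2T$, whatever the value of $\ell$. We add one more shell, at $s_{j+\ell}=u(a)$. Then (a) holds. To this last shell we attach a finger $\Delta\times[s^*,u(a)]$. Here $N=3^{j+\ell}$, and $\Delta$ is an $N$-cell with $L_N(\Delta)=S^-$ which contains $x^*$ or is adjacent to a cell containing $x^*$. As $\ell\to\infty$, the cell $\Delta$ shrinks to $x^*$ and the tip shrinks to~$z$.

The maps $g_k$ and $g_{k+1}$ agree below height $a+T$. Both send points of height at least $a+T$ to points of height at least
\begin{equation}\label{gap}
u(a+T)-b\geq u(a)+3T-b>u(a)+2T.
\end{equation}
So a point of height at most $u(a)+2T$ has the same iterated preimages under $g_k$ and $g_{k+1}$, and they lie below height $a+T$. This applies to the new shells and the new finger, whose heights are in $[a+T,u(a)+4]$.

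The new shells and their iterated preimages lie in the layers of $u(I)$. Hence (O1) holds for $g_{k+1}$. For large $\ell$, condition (i) gives (O2). Outside the shells and tips, $g_k$ acts on the first coordinate by one of the maps listed in (ii), and by~\eqref{up} an orbit makes at most $u(a)$ steps below height $u(a)$. Thus for large $\ell$ condition (ii) gives (O3).

Let
$$I^*=[u(a)+T,u(a)+2T]\quad\text{and}\quad I_{k+1}=u_{k+1}(I^*).$$
The set $E_{k+1}\setminus E_k$ is contained in
$$[a+T,u(a)+4]\cup[u(a+T)-b,\ u_{k+1}(u(a)+4)+b].$$
So $I_{k+1}$ lies above $E_{k+1}$, and $I^*$ is disjoint from $E_{k+1}$ by~\eqref{gap}. As $u_{k+1}^{-1}(I^*)\subset[a,a+T)\subset I$, the interval $I_{k+1}$ is free for $g_{k+1}$.

\medskip\noindent
\emph{The map $h_{k+1}$.}
An orbit of $g_k$ meets $S\times[a+T,u(a+T))$ at most once. The sets
\begin{equation}\label{three}
S\times\bigl([a+T,a+2T]\cup[u(a),u(a)+4]\bigr),\qquad\{z\},\qquad S\times I^*
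\end{equation}
are disjoint compact subsets of this set, and they do not depend on $\ell$. Hence their preimages under the maps $g_k^n$, $n\geq0$, form a finite family of pairwise disjoint compact sets. By (i) and since $u(I)$ is free, these sets avoid the islands of $g_k$ and the heights $0$, $T$ and $v_P$. For the new pits $P$ the last claim follows from~\eqref{gap}. We make two kinds of changes to $h_k$.

First let $p$ be one of the finitely many points with $g_k^n(p)=z$ for some $n\geq0$. By (i), the maps $h_k$ and $g_k^n$ are $C^1$ near $p$. By (b) and continuity, $H(Dg_k^n(p))\leq K_1<K_2$. Using flat coordinates near $p$ and $z$, we apply Lemma~\ref{change} with
$$\mathcal A=\{A:\det A>0,\ H(A)<K_2\},\qquad\phi=h_k,\qquad\chi=h_k(p)+g_k^n-z.$$
We take the balls around these points $p$ so small that they have diameter at most $2^{-k-2}$ and are pairwise disjoint. We also require that they avoid the mirrors, the islands of $g_k$, the heights $0$, $T$ and $v_P$, and the preimages of the other two sets in~\eqref{three}. Finally, the image of each ball should have diameter at most half its distance from~$0$. None of these requirements depends on~$\ell$.

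Now we fix $\ell$, so large that (O2) and (O3) hold and that every iterated preimage of the new tip lies in a neighborhood of one of the points $p$ in which the new map equals $\chi$ and is injective. There $g_k^n\circ h_{k+1}^{-1}$ is an isometry. So (d) holds for the islands belonging to the pits in the new tip. One of the points $p$ lies in $B'$, and we take $\ell$ so large that $B'$ contains one of these islands.

Next we treat the pits in the new shells. By (W4) they lie in balls $B(p,c\rho)$ such that the balls $B(p,\rho)$ are disjoint, are contained in the shells and avoid the mirrors. These balls lie in the layers of $u(I)$. Their iterated preimages are therefore balls, which are mapped onto them by similarities. They also avoid the mirrors, since the union of the mirrors is forward invariant. All these balls are pairwise disjoint and have radius at most $3^{-k-1}r_0$, and $h_k=Z$ on them. We apply Lemma~\ref{zorich} to each of them. This gives (d) for the islands belonging to the pits in the new shells.

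Let $h_{k+1}$ be the resulting map. We have made no change on the old islands, on the layers of $I_{k+1}$, at the heights $T$ and $v_P$, or above height $u(a)+4$. So $g_{k+1}$, $h_{k+1}$ and $I_{k+1}$ satisfy the induction hypothesis.

\medskip\noindent
\emph{The limit.}
Below any given height the maps $g_k$ are eventually equal. They define a map $g$ satisfying (a) and (b). The maps $h_k\circ Z^{-1}$ are quasiconformal self-maps of $\R^d$ with dilatation bounded in terms of $d$, and they equal the identity on $D(0)$. So a subsequence converges locally uniformly to a quasiconformal self-map $h\circ Z^{-1}$ of $\R^d$. Then (c) holds. On each island we have $h=h_k$ for large $k$, so (d) holds too.

Finally, let $\Omega$ be a domain which is not contained in an island. Since the interiors of the islands are disjoint open sets, they do not cover $\Omega$. Hence for infinitely many $k$ the domain $B_k$ is contained in $\Omega$ but not in an island. For these $k$ it contains an island belonging to a pit in the tip added to $g_k$. This proves (e).
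\end{proof}

We use the following notation in the remaining proofs. If $V$ is a component of $g^{-n}(P)$, we put $n_V=n$. If $V$ is the cap, we put $n_V=0$ and $\varphi_V(y)=e^Ty$. By~\eqref{f},
\begin{equation}\label{return}
f^{n_V+1}=\varphi_V\quad\text{on }h(V)
\end{equation}
for every island $V$. We denote the scaling factor of the similarity $\varphi_V$ by $\lambda_V$.

\begin{proof}[Proof of Proposition~\ref{prop2}]
We have $g(x,0)=(x,T)$, and $h=Z$ at the heights $0$, $T$ and $v_P$. Together with~\eqref{match} this shows that $f$ is continuous. The boundaries of the cap and the pits form a locally finite family of piecewise flat hypersurfaces. Off these hypersurfaces $f\circ h$ is quasiregular, and its multiplicity is bounded on compact sets. Its derivative is thus locally in $L^d$ up to the hypersurfaces. Since $f\circ h$ is continuous, it is quasiregular across them. So $f$ is quasiregular. It has a zero in $h(P)$ for each pit $P$ and is unbounded, so it is of transcendental type.

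The boundaries of the sets $h(V)$ have measure zero by (d). Hence the orbit of almost every point $y$ avoids them. Given such a point $y$ and $n\geq1$, we apply~\eqref{return} as often as possible within the first $n$ steps of the orbit. We find that near $y$
$$f^n=f^m\circ\varphi,$$
where $\varphi$ is a similarity, and where the point $h^{-1}(\varphi(y))$ either lies in no island or lies in an island $V$ with $m\leq n_V$. In both cases $f^m=h\circ g^m\circ h^{-1}$ near $\varphi(y)$. By (b) and (c), $H(Df^n)$ is bounded almost everywhere by a constant depending only on~$d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop3}]
For a ball $U$ let
$$\theta(U)=\frac{\diam U}{\sup_{y\in U}\|y\|}.$$
Then $\theta(U)\leq2$. Suppose that $U\subset h(V)$, where the island $V$ belongs to a pit~$P$. By (d),
$$\sup_{y\in\varphi_V(U)}\|y\|\leq\diam D(v_P)=\lambda_V\diam h(V)\leq\frac{\lambda_V}{2}\sup_{y\in U}\|y\|.$$
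So the ball $\varphi_V(U)$ satisfies $\theta(\varphi_V(U))\geq2\theta(U)$. If $V$ is the cap, then $\varphi_V$ preserves $\theta$ and multiplies the diameter by $e^T$.

Starting from the given ball $U$, we apply the maps $\varphi_V$ as long as the current ball is contained in a set $h(V)$. Steps of the first kind can occur only finitely often, and steps of the second kind only finitely many times in a row. So we arrive at an iterate $f^n$ which is a similarity on $U$ and for which $h^{-1}(f^n(U))$ is not contained in an island. By (e) and~\eqref{return}, there are arbitrarily large $v$ for which some subset of $U$ is mapped onto $D(v)$ by an iterate of $f$ which is a similarity on this subset.

For large $v$ the interior of $D(v)$ contains $\overline U$. The inverse similarity is then a contraction of $D(v)$ into its interior. Its fixed point lies in $U$ and is a repelling periodic point of~$f$.

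Since $f(D(0))\supset D(0)$, the sets $f^n(D(0))$ increase. Applying what we have just proved to a ball in $D(0)$, we see that they contain $X$ for all large $n$. As some iterated image of $U$ contains $D(0)$, the same is true of the sets $f^n(U)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop4}]
We first show that if $T$ is large, then
\begin{equation}\label{sum}
\kappa:=\sum_V\lambda_V^{-\varepsilon}<1,
\end{equation}
where the sum is over all islands. Constants denoted by $C$ depend only on~$d$.

The multiplicity of $g$ on the part of its domain in $S\times[0,t]$ is at most $CN(t)^{d-1}$. This follows by summing a geometric series over the shells and the regions between them. The same bound holds for the number of pits in $S\times[0,t]$. By (a) we have $N(t)\leq3^{u(t)/T}$. Since $u(t)\geq T$, both quantities are at most $e^{\delta u(t)}$, where $\delta=C/T$.

Suppose that a point of height at most $\tau$ has a preimage of height $t$. Then $t\leq\tau/3$ by~\eqref{up}. Also $T\leq u(t)\leq\tau+b$, so that $u(t)\leq2\tau$. Hence the point has at most $e^{2\delta\tau}$ preimages under $g$, and at most
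$$\exp\left(2\delta\tau\left(1+\tfrac13+\tfrac19+\cdots\right)\right)=e^{3\delta\tau}$$
preimages under $g^n$. For $n>\tau$ it has none.

Let $t_P$ be the largest height in the pit $P$, and note that $t_P\leq u(t_P)/3$. It follows that for $R\geq T$ at most $(R+1)e^{2\delta R}$ islands belong to pits with $u(t_P)\leq R$.

If $V$ belongs to $P$, then $\diam h(V)\leq Ce^{t_P}$ by (c), while
$$\diam D(v_P)\geq e^{v_P}\geq e^{u(t_P)-b}.$$
For large $T$ this gives $\lambda_V\geq e^{u(t_P)/2}$. Summing over integers $R$, we obtain
$$\kappa\leq e^{-\varepsilon T}+\sum_{R\geq T}(R+1)\exp\left(2\delta R-\frac{\varepsilon(R-1)}2\right).$$
The right side tends to $0$ as $T\to\infty$. This proves~\eqref{sum}.

Now let $y\notin I(f)$. If a point $p$ lies in no island, then $f^n(h(p))=h(g^n(p))\to\infty$. So every point of the orbit of $y$ lies in one of the sets $h(V)$. We can therefore define $y_0=y$ and $y_m=\varphi_{V_m}(y_{m-1})$, where $V_m$ is the island with $y_{m-1}\in h(V_m)$. By~\eqref{up}, the points of the orbit between $y_{m-1}$ and $y_m$ correspond under $h$ to points of greater height than $h^{-1}(y_{m-1})$. Hence the sequence $(y_m)$ does not tend to $\infty$. There is thus an integer $L$ such that $y_m\in B(0,L)$ for infinitely many~$m$.

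For fixed $L$ and any $m_0$, the set of these points $y$ is covered by the balls
$$(\varphi_{V_m}\circ\dots\circ\varphi_{V_1})^{-1}(B(0,L)),\qquad m\geq m_0,$$
where the $\varphi_V$ are regarded as similarities of $\R^d$. The sum of the $\varepsilon$-th powers of their diameters is at most $(2L)^\varepsilon\sum_{m\geq m_0}\kappa^m$, which tends to $0$ as $m_0\to\infty$. Taking the union over $L$, we see that $\R^d\setminus I(f)$ has $\varepsilon$-dimensional Hausdorff measure zero.
\end{proof}

\section{The maps used in the shells and fingers}\label{explicit}

We begin with a map $G_0:M\to\R^d$ which equals $Z(x,t)$ for $t\leq0$ and $Z(L_3x,t)$ for $t\geq2$. This is a version of the interpolation in~\cite[Section~3]{BFN}, written so that it works in every dimension.

On $S$ we use the coordinate $s\in[0,2]$ which equals $\|x\|_\infty$ at $x\in S^+$ and $2-\|x\|_\infty$ at the corresponding point of $S^-$. In this way $S$ is the suspension of the boundary of the cube. A piecewise linear homeomorphism of $[0,2]\times\R$ which preserves both boundary lines induces a locally bi-Lipschitz homeomorphism of $M$, acting on $(s,t)$ and keeping $x/\|x\|_\infty$ fixed. In the same way, with $s=\|x\|_\infty$, we obtain maps between subsets of $\R^{d-1}\times\R$.

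Choose a piecewise linear homeomorphism
$$\alpha_0:[0,1]\times\R\to\bigl([0,1]\times\R\bigr)\cup\bigl([0,3]\times[1,\infty)\bigr)$$
which is the identity for $t\leq0$ and for $s=0$, and satisfies $\alpha_0(s,t)=(3s,t)$ for $t\geq2$. It induces a bi-Lipschitz map $\alpha$ from $S^+\times\R$ onto
$$\Pi=\bigl([-1,1]^{d-1}\times\R\bigr)\cup\bigl([-3,3]^{d-1}\times[1,\infty)\bigr).$$
The set $\Pi$ consists of a central beam and $3^{d-1}-1$ half-beams. Regarded as a map on $\R^d$, the Zorich map sends each half-beam onto one of the sets $\{y:\pm y_d\geq0,\ |y|_*\geq e\}$.

We define a bi-Lipschitz map $\beta$ from $\{y:y_d\geq0,\ |y|_*\geq e\}$ onto the upper half-space as follows. For $\|y'\|_\infty\leq e$ it keeps $y'$ fixed and maps the interval $e-\|y'\|_\infty\leq y_d\leq2e-\|y'\|_\infty$ by an increasing affine map onto $0\leq y_d\leq2e-\|y'\|_\infty$. Elsewhere it is the identity. In the lower half-space we define $\beta$ by symmetry.

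The map which equals $Z$ on the central beam and $\beta\circ Z$ on the half-beams is continuous on $\Pi$, because $\beta$ is the identity where $y_d=0$. It sends $\partial\Pi$ into the hyperplane $\{y_d=0\}$. We let $G_0$ be its composition with $\alpha$ on $S^+\times\R$, and extend $G_0$ to $S^-\times\R$ by reflection. Since $e^2>2e$, the map $G_0$ has the required form for $t\leq0$ and $t\geq2$. It is regular on $S\times[0,2]$. It has zeros, which come from the centers of the bases of the half-beams.

Next we push all the folding into $S^-\times\R$. The restriction of $\alpha_0^{-1}$ to $[0,1]\times\R$ extends to a piecewise linear homeomorphism of $[0,2]\times\R$ which is the identity for $t\leq0$ and for $s=2$, and has the form $(\gamma(s),t)$ for $t\geq2$. Indeed, once $\gamma$ is chosen, it only remains to extend a piecewise linear homeomorphism between the boundaries of two polygons to their interiors. Let $\Phi:M\to M$ and $\phi:S\to S$ be the maps induced by this extension and by $\gamma$. Put
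$$G=G_0\circ\Phi\quad\text{and}\quad w_0=L_3\circ\phi.$$
Then $G=Z$ on $S^+\times\R$ and for $t\leq0$, while $G(x,t)=Z(w_0(x),t)$ for $t\geq2$. In particular, $w_0$ is the identity on $S^+$.

We now cut out the sets $P_i$. Choose a point $y^0$ close to $0$ whose preimages under $G$ in $S^-\times[0,2]$ avoid the mirrors and have neighborhoods in which $G$ is $C^1$. These preimages form a non-empty finite set $\{p_1,\dots,p_q\}$. On $S^-\times[0,2]$ we compose $G$ with a diffeomorphism of $\R^d$ which is supported in $\{|y|_*<\frac12\}$ and sends $y^0$ to $0$. The boundary values are unchanged, since $|G|_*\geq1$ there. The zeros of $G$ are now the points $p_i$.

By Lemma~\ref{change} we may also assume that $G(p)=p-p_i$ near $p_i$, in flat coordinates. We choose $r$ as in (W4) and put $P_i=p_i+D(v_0)$. Here $v_0$ is so negative that $P_i\subset B(p_i,cr)$ and that $G(p)=p-p_i$ on $P_i$. Outside the interiors of the $P_i$ the map $\widetilde W=Z^{-1}\circ G$ is regular, and it satisfies (W3).

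It remains to achieve (W2). Choose disjoint closed balls in the interior of $S^-$, with dense union in $S^-$, such that near each of them $w_0$ is a $C^1$ diffeomorphism into the interior of a face of $S$. We apply Lemma~\ref{cheese} to all these balls, with the same $\Lambda$. This gives a regular map $w$ which is a local isometry on a dense open set. We have $w=w_0\circ\psi$, where $\psi$ is a regular bi-Lipschitz homeomorphism of $S$ which preserves each of the balls and is the identity outside their interiors.

Alexander's trick joins $\psi$ to the identity. For each of the balls $B(\xi,\rho)$ and $0<\tau\leq1$ put
$$\psi_\tau(x)=\xi+\tau\left(\psi\left(\xi+\frac{x-\xi}{\tau}\right)-\xi\right),\qquad x\in B(\xi,\tau\rho),$$
and let $\psi_\tau(x)=x$ elsewhere and for $\tau=0$. Then $(x,\tau)\mapsto(\psi_\tau(x),\tau)$ is regular. We redefine
$$\widetilde W(x,t)=\begin{cases}(w_0(\psi_{t-2}(x)),t)&\text{if }2\leq t\leq3,\\ (w(x),t)&\text{if }t\geq3.\end{cases}$$
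Now we apply Lemma~\ref{cheese} to $\widetilde W$ in the same way, using disjoint balls with dense union in the interior of $(S^-\times[0,3])\setminus\bigcup_iP_i$. The result is the map~$W$.

Finally, let $\phi_\tau$ be the homeomorphism of $S$ induced by $s\mapsto\tau\gamma(s)+(1-\tau)s$, and put
$$Q(x,t)=\bigl(L_3(\phi_{4-t}(\psi_{4-t}(x))),t\bigr),\qquad3\leq t\leq4.$$
Then (W1)--(W4) hold.

\section{Uniformly quasiregular maps}\label{quasi}

A continuous map $f$ from a domain in $\R^d$ to $\R^d$ is $K$-quasiregular if its weak first derivatives are locally in $L^d$ and
$$\frac1K\max_{\|\xi\|=1}\|Df(x)\xi\|^d\leq\det Df(x)\leq K\min_{\|\xi\|=1}\|Df(x)\xi\|^d$$
almost everywhere. If $\det Df>0$ and $H(Df)\leq\Lambda$ almost everywhere, then these inequalities hold with $K=\Lambda^{d-1}$. An injective quasiregular map is called quasiconformal. We have used that a non-constant quasiregular map is open and discrete, that the image of its branch set is a null set, that preimages of null sets are null sets, and that compositions are quasiregular and obey the chain rule almost everywhere. These facts are proved in~\cite{Rick}. They apply to maps of $M$ and $S$, since these spaces have bi-Lipschitz charts. For the compactness of normalized families of quasiconformal maps see~\cite[Sections~19--21 and~37]{V}.

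By (d) and (e), our map $f$ is a similarity near every point of a dense open set, namely the union of the interiors of the sets $h(V)$. Its distortion and its branching are thus confined to a nowhere dense set. In the conformal trap method the distortion stays bounded because orbits which have been distorted enter an open set on which the map is conformal, and never leave it. In our construction there is no such open set. Its role is played by conditions (O1)--(O3), and these can be met while the tips are placed densely because $\Sigma$ is nowhere dense.

For our maps the dimension in Theorem~\ref{main} cannot be made equal to $0$. By the proof of Proposition~\ref{prop3}, a closed ball contains two disjoint subsets which are mapped onto it by iterates of $f$ that are similarities there. So the points with bounded orbits include a self-similar Cantor set. This agrees with the situation in the plane, where the set of points with bounded orbits under a transcendental entire function has positive dimension, which can be arbitrarily small~\cite{B12}.

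Two features of the map of Bergweiler and Eremenko are not reproduced here. Their map has finite order, whereas we have no bound for the growth of $f$, because the number $\ell$ of shells added at each step is not controlled. Also, we do not obtain a decomposition of $\R^d$ into curves as in~\cite{BE}. We do not know whether a uniformly quasiregular map of transcendental type with $J(f)=\R^d$, $d\geq3$, can have either property.

\end{document}
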